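# The mirabolic Satake equivalence over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Finkelberg, Ginzburg and Travkin proved Satake equivalences for the degenerate supergroups $\underline{GL}(M|N)$, $M\in\{N-1,N\}$, with complex coefficients. We prove them over $\mathbb Z$ and over fields of every characteristic, as t-exact equivalences taking tensor product to fusion. We compute the braiding, which is not symmetric, and the loop-rotation equivariant category. The description of the latter by a Weyl algebra holds in characteristic $p>0$ if and only if $p\ge M+N$.

## 1. Introduction

### 1.1. Setting

Fix $M\in\{N-1,N\}$ with $M\ge1$. Throughout, $k$ is a principal ideal domain, possibly a field.

**Constructible side.** Let $\mathcal O=\mathbb C[[t]]$, $\mathcal K=\mathbb C((t))$ and $H=GL_M\subset G=GL_N$. Put $Y=\mathbb C^N$ if $M=N$, and $Y=0$ if $M=N-1$. Let
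$$\mathcal X=H_{\mathcal O}\backslash(\mathrm{Gr}_G\times Y_{\mathcal K}).$$
A *truncation* is the product of a finite union of Schubert varieties with $t^{-n}Y_{\mathcal O}/t^nY_{\mathcal O}$. Let $\mathcal C_k$ be the union, under $*$-pullback and closed pushforward, of the $H_{\mathcal O}$-equivariant constructible derived categories of the truncations, with coefficients in $k$.

An object is *perverse* if its shift by $[n\dim Y]$ is perverse on the truncation. These objects form the heart $\mathcal P_k$. Let $E$ be the constant sheaf on $\{1\}\times Y_{\mathcal O}$, and let $\star$ be the fusion product, defined by nearby cycles.

Let $\mathcal C_k^{\rm rot}$ be the version of $\mathcal C_k$ equivariant for loop rotation. The rotations of any $\mathcal F\in\mathcal C_k$ form a locally constant family over $\mathbb C^\times$. We call its monodromy $\theta_{\mathcal F}$.

**Dual side.** Let $V_1=k^M$, $V_2=k^N$ and $\mathsf G=GL(V_1)\times GL(V_2)$. Put
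$$X_+=\mathrm{Hom}(V_1,V_2),\qquad X_-=\mathrm{Hom}(V_2,V_1),\qquad X=X_+\oplus X_-.$$
Let $x_i\in X_+$ and $y_i\in X_-$ be dual bases for the trace pairing. Let $\Lambda$ and $\Lambda_\pm$ be the exterior algebras of $X$ and $X_\pm$.

Give a representation of central degrees $(d_1,d_2)$ the parity $Nd_1+(N-1)d_2$, and let $\tau$ be the flip with the sign rule. Then $X$ is odd, and $\Lambda$ is a Hopf superalgebra with $X$ primitive.

Let $\mathcal M_k$ be the category of $\mathsf G$-equivariant $\Lambda$-modules that are finitely generated over $k$. This is the representation category of $\underline{GL}(M|N)$, with parity fixed by the centre as in [BFGT, §3.8]. It contains $\mathrm{Rep}_k\mathsf G$ as the modules killed by $X$, which we call *trivial*.

Let $a_i,b_i\in X^*$ be dual to $x_i,y_i$. Let $\mathfrak S=k[X]=k[a_i,b_i]$. Let $\mathfrak D$ be the Weyl algebra on the same generators, with $[a_i,b_j]=\delta_{ij}\hbar$. Both are dg algebras with zero differential, with $\deg a_i=\deg b_i=1$ and $\deg\hbar=2$. We write $D^{\mathsf G}_{\rm perf}(\mathfrak S)$ for the thick subcategory of the equivariant derived category generated by the modules $U\otimes\mathfrak S$, and similarly for other algebras.

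**Hecke functors.** Normalize geometric Satake so that $V_1$ and $V_2$ correspond to the varieties of lattices containing the standard one with colength one. Convolution, on the left for $H$ and on the right for $G$, gives functors $\mathsf H_U$ on $\mathcal C_k$ for $U\in\mathrm{Rep}_k\mathsf G$. When $M=N$, left convolution on the component of lattices of relative dimension $d$ includes the shift $[d]$. Put $\iota U=\mathsf H_U(E)$.

### 1.2. Previous results

For $k=\mathbb C$, [BFGT] proves
$$D^b(\mathcal M_{\mathbb C})\simeq D^{\mathsf G}_{\rm perf}(\mathfrak S)\simeq\mathcal C_{\mathbb C},\qquad D^{\mathsf G}_{\rm perf}(\mathfrak D)\simeq\mathcal C^{\rm rot}_{\mathbb C}.$$
Later work treats all $M<N$ [TY1], orthosymplectic groups [BFT], quantum deformations [TY2], and Iwahori level [LPY, TY3]. These descriptions by representations or coherent sheaves have coefficients of characteristic zero. For other sheaf theories, [TY3] describes a twisted Iwahori category by factorization modules.

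To my knowledge, the mirabolic Satake equivalence was not known over $\mathbb Z$ or in any positive characteristic. The proof in [BFGT] obtains formality from Frobenius weights, which do not separate cohomological degrees modulo $p$.

### 1.3. New results

**Theorem A.** *For every $k$ there is a t-exact monoidal equivalence*
$$\Phi:(D^b(\mathcal M_k),\otimes^L)\xrightarrow{\ \sim\ }(\mathcal C_k,\star)$$
*which extends $\iota$ and intertwines $-\otimes U$ with $\mathsf H_U$ for $k$-free $U$. In particular,*
$$\mathcal P_k\simeq\mathcal M_k,\qquad \mathcal C_k\simeq D^b(\mathcal P_k)\simeq D^{\mathsf G}_{\rm perf}(\mathfrak S).$$

Thus, over any field, the simple perverse sheaves are exactly the $\iota U$ with $U$ simple.

Put
$$\omega=\sum_i y_ix_i,\qquad \vartheta=\prod_i(1+y_ix_i),\qquad R=\prod_i(1+y_i\otimes x_i).$$
For $z\in\Lambda^{\mathsf G}$, let $\Lambda_z=\Lambda\oplus\Lambda\epsilon$ be the dg algebra with $\Lambda$ in degree $0$, $\epsilon$ central of degree $-1$, $\epsilon^2=0$ and $d\epsilon=z$. Let $D^{\mathsf G}_{\rm fg}(\Lambda_z)$ be the derived category of equivariant dg modules with finitely generated total cohomology.

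**Theorem B.** *One can choose $\Phi$ so that the fusion braiding corresponds to $\tau\circ R$, and $\theta$ corresponds to $\vartheta$. There is an equivalence*
$$D^{\mathsf G}_{\rm fg}(\Lambda_{\vartheta-1})\simeq\mathcal C_k^{\rm rot}$$
*compatible with $\Phi$ and the forgetful functors.*

Say that *the Weyl description holds over $k$* if there are triangulated equivalences
$$\Psi^{\rm rot}:D^{\mathsf G}_{\rm perf}(\mathfrak D)\to\mathcal C^{\rm rot}_k,\qquad \Psi:D^{\mathsf G}_{\rm perf}(\mathfrak S)\to\mathcal C_k$$
with the following properties. They intertwine setting $\hbar=0$ with forgetting rotation. The functor $\Psi$ is a $k$-linear module functor for the Hecke action, and $\Psi(\mathfrak S)\cong E$.

**Theorem C.** *The Weyl description holds if $(M+N-1)!$ is invertible in $k$. It fails over every field of characteristic $p$ with $0<p<M+N$.*

**Corollary D.** *For every $k$ there is an equivalence of triangulated categories*
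$$D^b_{G_{\mathcal O}}(\mathrm{Gr}_G,k)\simeq D^{GL_N}_{\rm perf}\big(\mathrm{Sym}(\mathfrak{gl}_N[-2])\big).$$

Corollary D is in [BF] for $k=\mathbb C$, and [Ri] proves a mixed modular version. Arinkin and Bezrukavnikov have announced related work, and I claim no priority for this corollary.

We use the complex theorem as an input. We do not treat $M<N-1$, or the two additional convolution products of [BFGT].

The main idea is to replace formality by a direct construction. We build two perverse sheaves $P_\pm$ modelled on the modules $\Lambda_\pm$. The centre of $\mathsf G$ forces almost all obstructions to vanish, and $P_+\star P_-$ then defines $\Phi$. This imitates the use of two Verma modules by Etingof and Kazhdan [EK]. The parity argument is in the style of [JMW], and the Chern class computation follows [BFGT, §3.11]. The braiding is an integral, polarized form of the one for symplectic fermions [DR].

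## 2. Inputs and algebraic preliminaries

Write $\mathrm{Hom}^n(\mathcal F,\mathcal F')=\mathrm{Hom}(\mathcal F,\mathcal F'[n])$. A representation has *weight* $a$ if the centre of $GL(V_2)$ acts with degree $a$. Thus $X_\pm$ has weight $\pm1$. Let $\mathcal T$ be the set of tensor products of exterior powers of $V_1,V_1^*,V_2,V_2^*$.

A module or perverse sheaf is *flat* if every nonzero scalar acts injectively. If $k$ is not a field, an object of $\mathcal C_k$ is flat perverse exactly when its derived reduction modulo every prime is perverse. This follows from the long exact sequence of perverse cohomology. The groups $\mathrm{Hom}^n$ are finitely generated, and $R\mathrm{Hom}$ commutes with derived extension of scalars.

We use the following known results.

**(F1)** [BFGT, Theorems 3.6.1 and 4.1.1, Corollaries 3.8.1 and 4.1.2]. Every simple object of $\mathcal P_{\mathbb C}$ is $\iota U$ for an irreducible $U$. Over $\mathbb C$,
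$$\dim\mathrm{Hom}^n(\iota U,\iota U')=\dim(U^*\otimes U'\otimes\mathfrak S^n)^{\mathsf G}.$$

**(F2)** Geometric Satake holds over $k$, compatibly with change of scalars [MV]. Total cohomology takes the unmodified fusion commutativity constraint to the Koszul sign rule. Convolutions of minuscule sheaves over $\mathbb Z$ have free stalks and costalks, concentrated in one parity, because the fibres of the convolution maps have affine pavings [Ha].

**(F3)** In characteristic $p$, modules with a good filtration have no higher cohomology and are closed under tensor products [Ja, II.4]. The modules $\mathrm{Sym}^n(X_\pm^*)$ have good filtrations [ABW]. Every tilting module is a summand of a sum of members of $\mathcal T$ [Do].

**(F4)** Let $\mathcal E$ be an exact category and $\mathcal D$ a stable $\infty$-category. Restriction identifies exact functors $D^b(\mathcal E)\to\mathcal D$ with additive functors $\mathcal E\to\mathcal D$ that take short exact sequences to cofibre sequences. This is an equivalence of functor categories [BCKW, §7.4].

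Every object of $\mathcal M_k$ has a two-term flat resolution. So $D^b(\mathcal M_k)$ is also the derived category of the exact category of flat modules.

We also use Koszul duality:
$$D^b(\mathcal M_k)\simeq D^{\mathsf G}_{\rm perf}(\mathfrak S),\qquad D^{\mathsf G}_{\rm fg}(\Lambda_\omega)\simeq D^{\mathsf G}_{\rm perf}(\mathfrak D).\tag{1}$$
The first functor is $W\mapsto W\otimes\mathfrak S$, with differential twisted by $\sum(x_i\otimes a_i+y_i\otimes b_i)$. The second is $W\mapsto W\otimes\mathfrak D$, with the additional term $\epsilon\otimes\hbar$. The usual proof works over $k$, since the Koszul resolutions are equivariant and exact over $\mathbb Z$. For $\mathfrak D$ this is seen on the associated graded of the PBW filtration. Under (1), forgetting $\epsilon$ corresponds to setting $\hbar=0$.

**Lemma 1.**

(a) *$\mathcal T$ generates $D^b(\mathcal M_k)$.*

(b) *For $T,T'\in\mathcal T$ we have $\mathrm{Ext}^n_{\mathcal M_k}(T,T')=(\mathrm{Hom}_k(T,T')\otimes\mathfrak S^n)^{\mathsf G}$. This module is free and is obtained from the one over $\mathbb Z$ by extension of scalars. Composition is pointwise composition of polynomial maps on $X$.*

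(c) *Over $\mathbb F_p$, every $\mathsf G$-module $U$ is a quotient of a sum of members of $\mathcal T$.*

*Proof.* (a) Every module is filtered by trivial ones. If $\lambda$ is a maximal torus weight of a $\mathsf G$-module $U$, the map $U_\lambda\otimes\Delta(\lambda)\to U$ from the Weyl module is bijective in weight $\lambda$. Some member of $\mathcal T$ has highest weight $\lambda$ with multiplicity one. Induct on finite saturated sets of torus weights.

(b) The Koszul resolution, with terms $\Lambda\otimes(\mathfrak S^n)^*\otimes T$, gives
$$R\mathrm{Hom}(T,T')=\bigoplus_nR\Gamma(\mathsf G,T^*\otimes T'\otimes\mathfrak S^n)[-n].$$
By (F3) the higher group cohomology vanishes modulo every prime. Now use universal coefficients.

(c) Let $\mathrm{St}$ be the Steinberg module of highest weight $(p^r-1)\rho$. For large $r$, the tensor identity and Kempf vanishing show that $\mathrm{St}\otimes U$ and its dual have good filtrations. Hence $\mathrm{St}^*\otimes\mathrm{St}\otimes U$ is tilting, and it surjects onto $U$. ∎

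Write points of $X$ as $(A,B)\in X_+\times X_-$.

**Lemma 2.** *Let $k$ be an algebraically closed field, $T\in\mathcal T$, and $0\ne f\in(T\otimes\mathfrak S)^{\mathsf G}$. There is $g\in(T^*\otimes\mathfrak S)^{\mathsf G}$ with $\langle g,f\rangle\neq0$.*

*Proof.* Let $\delta$ be the product of the determinant and the discriminant of $BA\in\mathrm{End}(V_1)$. Let $X^\circ=\{\delta\ne0\}$, a nonempty open set. Let $\tilde X\to X^\circ$ be the finite étale cover that orders the eigenvalues $\alpha_1,\dots,\alpha_M$ of $BA$.

On $\tilde X$ we have equivariant decompositions $V_1=\bigoplus\mathcal L_i$ into eigenlines and $V_2=\bigoplus A\mathcal L_i\oplus\ker B$. Put $\mathcal L_N=\ker B$ if $M=N-1$. Then $T$ splits equivariantly into monomials in $\mathcal L_1^{\pm1},\dots,\mathcal L_N^{\pm1}$.

The stabilizer of each point contains a torus scaling these $N$ lines independently. So $f$ has a nonzero component $f_0$ in a trivial monomial. Let $g_0$ be the projection to that summand.

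Monomials in the $\alpha_i$ span $k[\tilde X]$ over $k[X^\circ]$, and the trace form is nondegenerate. So $\mathrm{Tr}(mf_0)\neq0$ for some such monomial $m$. Take $g=\delta^r\,\mathrm{Tr}(mg_0)$ with $r$ large. ∎

## 3. Fusion

### 3.1. Admissible families

For $s\in\mathbb C^n$, replace $\mathcal O$ by the completion $\mathcal O_s$ of $\mathbb C[t]$ along $f=\prod(t-s_i)$, and $\mathcal K$ by $\mathcal O_s[1/f]$. This gives the Beilinson–Drinfeld stack $\mathcal X_n\to\mathbb C^n$. We truncate it using powers of $f$.

Its fibre over $0$ is $\mathcal X$, and it factorizes over disjoint groups of points. Over the space $\mathrm{Conf}_n$ of distinct points it is $\mathrm{Conf}_n\times\mathcal X^n$.

Let $S\to\mathbb C^n$ be a continuous map from a manifold with corners, and let $\mathcal X_S$ be the pullback. Call a complex $\mathcal F$ on $\mathcal X_S$ *admissible* if, for every continuous map $S'\to S$ from a manifold with corners,
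$$\mathcal F_{S'}\xrightarrow{\ \sim\ }j_*j^*\mathcal F_{S'}.$$
Here $j$ is the inclusion over the interior of $S'$. Admissibility is preserved by cones and by base change. By adjunction, *restriction to the interior is fully faithful on admissible complexes.*

Suppose $\pi:\mathcal Z\to\mathcal X_n$ is proper, and $q:\mathcal Z\to\mathcal Y$ is such that $\mathcal Z\to\mathbb C^n\times\mathcal Y$ is smooth. Then $\pi_*q^*\mathcal G$ is admissible for every constructible $\mathcal G$.

Indeed, on local charts $q^*\mathcal G$ is constant along the base. The space $S'$ has a basis of contractible open sets with contractible interior parts, which gives the condition for $q^*\mathcal G$. Proper pushforward commutes with base change and with $j_*j^*$.

We need two such families. In both, $\mathcal Z$ is a convolution stack.

**(E1)** Given flat $U^1,\dots,U^n$, start with the constant sheaf on $\{1\}\times Y_{\mathcal O_s}$ and apply $\mathsf H_{U^i}$ at $s_i$ for each $i$. Equivalently, apply the relative version of $\iota$ to the fusion family of [MV]. The result is $\boxtimes_i\,\iota U^i$ over $\mathrm{Conf}_n$ and $\iota(\bigotimes_i U^i)$ over $0$.

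**(E2)** Consider the closed substack of $\mathcal X_2$ where the lattice is standard and the vector is regular away from $s_1$. Restriction to the disc at $s_1$ maps it smoothly to $\mathbb C^2\times\mathcal X$. Pull back $\mathcal F\in\mathcal C_k$ and apply $\mathsf H_U$ at $s_2$. The result is $\mathcal F\boxtimes\iota U$ over $\mathrm{Conf}_2$ and $\mathsf H_U\mathcal F$ over $0$.

**Lemma 3.** *The functor $\iota$ lands in $\mathcal P_k$ and preserves flatness. The objects $\iota(U\otimes_{\mathbb Z}k)$, with $U$ flat over $\mathbb Z$, generate $\mathcal C_k$ as a triangulated category.*

*Proof.* First let $k$ be a field. If $U_i$ is a representation of the single factor $GL(V_i)$, then $\iota U_i$ is a normalized pullback of a perverse sheaf along a vector bundle, so it is perverse. By (E1), $\iota(U_1\otimes U_2)$ is the nearby cycles of $\iota U_1\boxtimes\iota U_2$, so it is perverse. Every representation is filtered by such products.

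For general $k$, treat flat modules by reduction modulo primes, and filter torsion modules by modules over residue fields. This proves the first assertion.

By (F1) there are countably many orbits, hence finitely many in each truncation. Each stabilizer is the set of invertible elements of an affine subspace of $\mathrm{Mat}_M(\mathcal O)$, so it is connected.

Let $\Omega$ be an orbit in a truncation $Z$. Choose $U$ flat over $\mathbb Z$ with $\iota(U\otimes\mathbb C)=\mathrm{IC}(\Omega,\mathbb C)$. We claim that $\iota U$ comes from $Z$, is supported on $\overline\Omega$, and is a shifted constant sheaf of rank one on $\Omega$.

Work in a truncation large enough to carry $\iota U$. The Euler characteristics of the stalks of $\iota(U\otimes\mathbb F_p)$ equal those of $\mathrm{IC}(\Omega,\mathbb C)$. The Euler characteristic functions of the simple perverse sheaves are linearly independent. Those of the $\mathrm{IC}(\Omega',\mathbb F_p)$, for orbits $\Omega'\subset\overline\Omega\subset Z$, span the invariant functions on $\overline\Omega$.

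Hence all composition factors of $\iota(U\otimes\mathbb F_p)$ are among these sheaves, and $\mathrm{IC}(\Omega,\mathbb F_p)$ occurs once. So the claim holds modulo every $p$. It follows over $\mathbb Z$, because a constructible complex that vanishes modulo every $p$ is zero. Apply this to the stalks, and to the cone of $q^*q_*\iota U\to\iota U$, where $q$ is the vector bundle projection to $Z$.

By induction on $\overline\Omega$, our objects generate the extensions by zero of all the constant sheaves $k_\Omega$. These generate $\mathcal C_k$. ∎

### 3.2. The braided structure

**Proposition 4.** *Let $U$ range over flat representations.*

(a) *Fusion is a braided monoidal structure with unit $E$. It commutes with extension of scalars and preserves flat perverse sheaves.*

(b) *The functor $\iota$ is braided monoidal for the symmetry $\tau$.*

(c) *There is an isomorphism of actions $\mathcal F\star\iota U\cong\mathsf H_U\mathcal F$. The object $\iota U$ is transparent: its double braiding with any object is the identity.*

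(d) *With $c$ denoting the braiding, $\theta_{\iota U}=1$ and*
$$\theta_{\mathcal F\star\mathcal F'}=c_{\mathcal F',\mathcal F}\,c_{\mathcal F,\mathcal F'}\,(\theta_{\mathcal F}\star\theta_{\mathcal F'}).$$

*Proof.* (a) Let $C[n]\to\mathbb C^n$ be the real Fulton–MacPherson space [Si]. It is a manifold with corners with interior $\mathrm{Conf}_n$. Its fibre over $0$ is the space $FM(n)$ of the Fulton–MacPherson operad. On $\mathcal X_{C[n]}$ put
$$\langle\mathcal F_1,\dots,\mathcal F_n\rangle=j_*(k_{\mathrm{Conf}_n}\boxtimes\mathcal F_1\boxtimes\dots\boxtimes\mathcal F_n).$$

If $\mathcal F_i=\iota U^i$ for all $i$, this is the pullback of (E1). Three properties therefore hold for these objects, and by Lemma 3 they hold in general:

- The complex is admissible.
- Its formation commutes with extension of scalars.
- Its restriction to $FM(n)$ is a locally constant family of objects $\psi_z(\mathcal F_1,\dots,\mathcal F_n)\in\mathcal C_k$.

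For $w\in FM(m)$, pull back $\langle\mathcal F_1,\dots,\mathcal F_{n+m-1}\rangle$ along the map $C[n]\to C[n+m-1]$ that inserts $w$ at the $i$-th point. Near the image of $\mathrm{Conf}_n$, the space $C[n+m-1]$ is open in $C[m]\times\mathbb C^{n-1}$, and the stack factorizes accordingly. The external product of $\langle\mathcal F_i,\dots,\mathcal F_{i+m-1}\rangle$ with the other $\mathcal F_j$ is admissible, as one checks on generators.

So over $\mathrm{Conf}_n$ the pullback is the external product of $\psi_w(\mathcal F_i,\dots,\mathcal F_{i+m-1})$ with the other $\mathcal F_j$. Admissibility extends this identification uniquely over $C[n]$. This gives
$$\psi_{z\circ_iw}\cong\psi_z\circ_i\psi_w.$$
The same construction works with $w$ varying. These isomorphisms are compatible with permutations and iterated insertions. Indeed, it suffices to compare them over the interior, where they agree by factorization.

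Define $\star=\psi_z$ for a base point $z\in FM(2)=S^1$. This is the usual nearby cycles functor, since $C[2]$ is the real oriented blow-up of the diagonal. The interval of real configurations in $FM(3)$ gives the associator, and a half-turn gives the braiding. The pentagon and hexagons hold because the corresponding loops in $FM(4)$ and $FM(3)$ are contractible.

By (E2) with $U=k$, the object $E$ is a unit. Over a field, external products and nearby cycles are t-exact. The assertion about flat objects follows by reduction modulo primes.

(b) The constraints of the Satake category are defined by the same families (E1). By (F2), the parities of $V_1$ and $V_2$ are $M-1$ and $N-1$. When $M=N$, the shift $[d]$ reverses the parity of $V_1$. In both cases the parities are $N$ and $N-1$, as in the definition of $\tau$.

(c) By (E2), $\langle\mathcal F,\iota U\rangle$ is pulled back from $\mathbb C^2$. So its restriction to $FM(2)$ is the constant family $\mathsf H_U\mathcal F$. The same construction with two Hecke modifications gives compatibility with tensor products in $U$.

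(d) The sheaves $\iota U$ are rotation-equivariant. Rotation acts on $\mathcal X_{C[2]}$, and identifies the two families
$$u^*\psi_{uz}(\mathcal F,\mathcal F')\quad\text{and}\quad\psi_z(u^*\mathcal F,u^*\mathcal F'),\qquad u\in S^1.$$
Comparing monodromies gives the formula for one of the two directions of the half-turn. We fix that direction. ∎

## 4. Integral Ext groups

In this section $k=\mathbb Z$. By Proposition 4(b), $\iota(U^*)$ is dual to $\iota U$ for flat $U$.

**Lemma 5.** *For $T,T'\in\mathcal T$, the group $\mathrm{Hom}^n(\iota T,\iota T')$ is free, of the same rank as $\mathrm{Ext}^n_{\mathcal M}(T,T')$.*

*Proof.* The rank is given by (F1). To prove freeness, use duality to assume that $T$ is a representation of $GL(V_1)$ and $T'$ is a representation of $GL(V_2)$.

Then $\iota T$ is a shifted pullback from $\mathrm{Gr}_H$ to the bundle $\mathcal V=\{(h,v):v\in hY_{\mathcal O}\}$, taken modulo a high power of $t$. By (F2), it is an iterated extension of constant sheaves on the pieces $\mathcal V|_\Omega$, extended by zero, with shifts of one parity. Here $\Omega$ runs over $H_{\mathcal O}$-orbits in $\mathrm{Gr}_H$.

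Also $\iota T'=\mathcal S\boxtimes\mathbb Z_{Y_{\mathcal O}}$, where $\mathcal S$ is a convolution of minuscule sheaves. The contribution of $\mathcal V|_\Omega$ is therefore
$$H^\bullet_{H_{\mathcal O}}(\mathcal V'_\Omega,\,i^!\iota T'),\qquad \mathcal V'_\Omega=\{(h,v):h\in\Omega,\ v\in hY_{\mathcal O}\cap Y_{\mathcal O}\},$$
where $i$ is the inclusion.

The space $\mathcal V'_\Omega$ is a vector bundle over $\Omega$. It is a smooth subvariety of the product of one $G_{\mathcal O}$-orbit with $Y_{\mathcal O}$. So $i^!\iota T'$ has free constant cohomology sheaves, in a parity independent of $\Omega$.

Finally, $H^\bullet_{H_{\mathcal O}}(\Omega,\mathbb Z)$ is the cohomology of the classifying space of a product of general linear groups, so it is free and even. All connecting maps vanish by parity, and the result is free. ∎

**Lemma 6.** *Let $U,U'$ be flat of weights $a,b$. Then $\mathrm{Hom}^n(\iota U,\iota U')$ vanishes for $n<|a-b|$ and is torsion-free for $n=|a-b|$.*

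*Proof.* By duality, assume $U'=\mathbb Z$ and $b=0$. By universal coefficients, it suffices to prove the vanishing for all modules $U$ of weight $a$ over each $\mathbb F_p$.

For members of $\mathcal T$ it follows from Lemma 5, because $\mathfrak S^n$ has weights in $[-n,n]$. In general, Lemma 1(c) gives an exact sequence $0\to U''\to T\to U\to0$ in weight $a$, with $T$ a sum of members of $\mathcal T$. It yields an exact sequence
$$\mathrm{Hom}^{n-1}(\iota U'',E)\to\mathrm{Hom}^n(\iota U,E)\to\mathrm{Hom}^n(\iota T,E).$$
Induct on $n$. For $n<0$ the vanishing holds by perversity. ∎

## 5. Construction of the functor

We still work over $\mathbb Z$. Fix a sign $\pm$. A *$\pm$-filtered sheaf* is a perverse sheaf $\mathcal Q$ with a finite decreasing filtration such that $\mathrm{gr}^a\mathcal Q\cong\iota U_a$, with $U_a$ flat of weight $\pm a$. It has boundary classes $\partial_a\in\mathrm{Hom}^1(\mathrm{gr}^a,\mathrm{gr}^{a+1})$.

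**Lemma 7.** *Every finite sequence of such objects and classes with $\partial_{a+1}\partial_a=0$ comes from a $\pm$-filtered sheaf. Filtered morphisms correspond bijectively to maps of the graded pieces that commute with $\partial$.*

*Proof.* Use descending induction on $a$, and suppose $\mathcal Q^{\ge a+1}$ is given. By Lemma 6,
$$\mathrm{Hom}^1(\mathrm{gr}^a,\mathcal Q^{\ge a+2})=0,\qquad \mathrm{Hom}^2(\mathrm{gr}^a,\mathcal Q^{\ge a+3})=0.$$
Hence the following sequence is exact:
$$0\to\mathrm{Hom}^1(\mathrm{gr}^a,\mathcal Q^{\ge a+1})\to\mathrm{Hom}^1(\mathrm{gr}^a,\mathrm{gr}^{a+1})\xrightarrow{\partial_{a+1}}\mathrm{Hom}^2(\mathrm{gr}^a,\mathrm{gr}^{a+2}).$$
So $\partial_a$ lifts uniquely to an extension class, which defines $\mathcal Q^{\geq a}$.

The same injectivity shows inductively that maps commuting with $\partial$ commute with the extension classes. They therefore extend to filtered morphisms. The extension is unique, because there are no nonzero maps between pieces of different weights. ∎

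By Lemma 5, $\mathrm{Hom}^1(E,\iota X_\pm)\cong\mathbb Z$. Choose generators $\xi_\pm$. Define $\partial_a$ as left multiplication by $\xi_\pm$:
$$\iota\Lambda^a_\pm\xrightarrow{\ \xi_\pm\star1\ }\iota(X_\pm\otimes\Lambda_\pm^a)[1]\longrightarrow\iota\Lambda_\pm^{a+1}[1].$$

The group $\mathrm{Hom}^2(E,\iota\Lambda^2_\pm)$ is torsion-free by Lemma 6. By (F1), its rank is the dimension of $\mathrm{Hom}_{\mathsf G}(\mathrm{Sym}^2X_\pm,\Lambda^2X_\pm)$ over $\mathbb C$. This is zero by the Cauchy formulas. So $\partial_1\partial_0=0$.

Since $\partial$ commutes with right multiplication, $\partial_{a+1}\partial_a=0$ for all $a$. Lemma 7 gives a $\pm$-filtered sheaf $P_\pm$ with $\mathrm{gr}\,P_\pm=\iota\Lambda_\pm$.

A fusion of two $\pm$-filtered sheaves is $\pm$-filtered, with boundary $\partial\star1+1\star\partial$ in terms of Yoneda extensions. By naturality of the braiding and Proposition 4(b), the boundary of $P_\pm\star P_\pm$ is $\xi_\pm$ followed by the action of $X_\pm$ on the super tensor product $\Lambda_\pm\otimes\Lambda_\pm$.

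Consequently right multiplication, the coproduct and the counit of $\Lambda_\pm$ all commute with $\partial$. By Lemma 7 they lift uniquely to maps
$$P_\pm\star\iota\Lambda_\pm\to P_\pm,\qquad P_\pm\to P_\pm\star P_\pm,\qquad P_\pm\to E.$$
These make $P_\pm$ a right module coalgebra over $\iota\Lambda_\pm$, because the axioms can be checked on graded pieces.

Put
$$P=P_+\star P_-.$$
It is a coalgebra, as a product of coalgebras in a braided category. Its coproduct $\Delta_P$ uses $c_{P_+,P_-}$ on the middle factors. Since the objects $\iota\Lambda_\pm$ are transparent, $P$ is a right module coalgebra over $\iota\Lambda=\iota\Lambda_+\star\iota\Lambda_-$. For the product filtration, $\mathrm{gr}\,P=\iota\Lambda$ as a right module.

Now extend scalars to $k$. For flat $W\in\mathcal M_k$, define
$$\Phi(W)=\mathrm{coeq}\big(P\star\iota\Lambda\star\iota W\rightrightarrows P\star\iota W\big)\in\mathcal P_k.$$

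**Proposition 8.** *This functor extends to a t-exact monoidal functor $\Phi:D^b(\mathcal M_k)\to\mathcal C_k$. It restricts to $\iota$ on trivial modules and commutes with extension of scalars from $\mathbb Z$. If one of two flat modules is trivial, it takes their flip $\tau$ to the braiding.*

*Proof.* The object $\Phi(W)$ is the zeroth homology of the bar complex with terms $P\star\iota(\Lambda^{\otimes n}\otimes W)$.

For a flat trivial module $U$, filter this complex by total degree in $P$ and the copies of $\Lambda$. The filtration is finite on each term. The associated graded complex is $\iota$ applied to the bar resolution of $U$. So the bar complex resolves $\iota U$.

The bar complex is exact in $W$. Every flat $W$ has a finite filtration with flat trivial quotients, obtained by saturating the submodules $\Lambda^{\ge i}W$. Hence the higher homology always vanishes, $\Phi$ is exact, and $\Phi(W)$ is flat. The same filtration gives compatibility with extension of scalars.

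Next consider the composite
$$P\star\iota W\star\iota W'\xrightarrow{\Delta_P}P\star P\star\iota W\star\iota W'\xrightarrow{\ c\ }P\star\iota W\star P\star\iota W'\to\Phi W\star\Phi W'.$$
By the module coalgebra axioms and transparency, it descends to a coassociative and counital map
$$\Phi(W\otimes W')\to\Phi W\star\Phi W'.$$
On trivial modules this is the monoidal structure of $\iota$. By exactness it is an isomorphism for all flat modules. If one factor is trivial, the counit removes the corresponding copy of $P$. This gives the assertion about $\tau$.

By (F4), applied in each variable, the functor and its monoidal structure extend to $D^b(\mathcal M_k)$. A two-term flat resolution shows that $\Phi(U)=\iota U$ for every trivial module $U$. Every module is filtered by trivial ones, so $\Phi$ is t-exact. ∎

The counits and actions give maps that are isomorphisms on graded pieces, and hence identifications
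$$\Phi(\Lambda)=P,\qquad\Phi(\Lambda_\pm)=P_\pm,\qquad\Phi(\Lambda_\pm/\Lambda_\pm^{\ge2})=P_\pm/P_\pm^{\ge2}.\tag{2}$$
Here $X_\mp$ acts on $\Lambda_\pm$ by zero.

## 6. Proofs of Theorem A and Corollary D

**Step 1: over $\mathbb Z$, $\Phi$ is bijective on $\mathrm{Ext}^\bullet(\mathbb Z,\mathbb Z)$.** The target is
$$\mathrm{Hom}^\bullet(E,E)=H_H^\bullet(\mathrm{pt})=\mathbb Z[c_1,\dots,c_M].$$

By (2), $\Phi$ takes the generator of $\mathrm{Ext}^1(\mathbb Z,X_\pm)$ to $\xi_\pm$, up to sign. By duality, it takes the tautological classes $A\in\mathrm{Ext}^1(V_1,V_2)$ and $B\in\mathrm{Ext}^1(V_2,V_1)$ to generators.

Let $\mathbb P^{N-1}$ be the variety of lattices $L\supset\mathcal O^N$ of colength one, and let $h=c_1(L/\mathcal O^N)$ in equivariant cohomology. The objects $\iota V_1$ and $\iota V_2$ are constant perverse sheaves on smooth varieties, one of which is a divisor in the other:

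- For $M=N$, the supports are $\{(L,v):v\in L\}\supset\{(L,v):v\in\mathcal O^N\}$.
- For $M=N-1$, they are $\mathbb P^{N-2}\subset\mathbb P^{N-1}$.

In both cases the divisor has class $\pm h$. The two groups $\mathrm{Hom}^1$ are generated by the restriction and Gysin maps. Therefore
$$\Phi(AB)=\pm h\in\mathrm{Hom}^2(\iota V_2,\iota V_2)=H^2_H(\mathbb P^{N-1}).$$

Let $e_i=\mathrm{tr}\,\Lambda^i(AB)\in\mathfrak S^{\mathsf G}$. Right convolution is $H_H^\bullet(\mathrm{pt})$-linear. So by Proposition 4(c), $\Phi(e_i\otimes\mathrm{id}_{V_2})$ is multiplication by $\Phi(e_i)$. The Cayley–Hamilton identity now gives
$$\sum_i(-1)^i\Phi(e_i)(\pm h)^{N-i}=0.$$
The ring $H^\bullet_H(\mathbb P^{N-1})$ is free over $H_H^\bullet(\mathrm{pt})$ on $1,\dots,h^{N-1}$, with relation $\sum(-1)^ic_ih^{N-i}=0$. Hence $\Phi(e_i)=\pm c_i$.

So our map is surjective. In each degree its source and target are free of the same finite rank, so it is bijective.

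**Step 2: full faithfulness.** For $T\in\mathcal T$, consider
$$\Phi:\mathrm{Ext}^n_{\mathcal M_k}(k,T)\to\mathrm{Hom}^n(E,\iota T).\tag{3}$$
By Lemmas 1 and 5, this is the scalar extension of a map between free abelian groups of the same finite rank.

Take $k=\overline{\mathbb F}_p$, and suppose $f\ne0$ is in the kernel. Lemma 2 gives $g\in\mathrm{Ext}^\bullet(T,k)$ with $g\circ f\neq0$. But $\Phi(g\circ f)=0$, contradicting Step 1.

Thus the determinant of (3) over $\mathbb Z$ is divisible by no prime, and (3) is bijective for every $k$. By duality and Lemma 1(a), $\Phi$ is fully faithful.

By Lemma 3, $\Phi$ is essentially surjective. Hecke compatibility follows from Proposition 4(c). Together with (1), this proves Theorem A. ∎

*Proof of Corollary D.* Take $M=N$. The functor $\mathcal S\mapsto\mathcal S\boxtimes k_{Y_{\mathcal O}}$ embeds $D^b_{G_{\mathcal O}}(\mathrm{Gr}_G,k)$ fully faithfully in $\mathcal C_k$. Its image is generated by the $\iota U$ with $U\in\mathrm{Rep}_kGL(V_2)$.

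The first fundamental theorem of invariant theory [DP] gives $\mathfrak S^{GL(V_1)}=k[\mathrm{End}V_2]$, generated by the entries of $AB$ in degree two. By (F3), $H^{>0}(GL(V_1),\mathfrak S)=0$. So extension of scalars embeds $D^{GL(V_2)}_{\rm perf}(\mathfrak S^{GL(V_1)})$ fully faithfully in $D^{\mathsf G}_{\rm perf}(\mathfrak S)$. The two images correspond under Theorem A. ∎

## 7. Proof of Theorem B

### 7.1. The braiding up to one integer

Work over $\mathbb Z$, and transport $c$ and $\theta$ to $\mathcal M_{\mathbb Z}$.

By Propositions 4 and 8, the natural automorphisms $\tau^{-1}c$ and $\theta$ commute with tensoring by flat trivial modules. Every flat module is a quotient of some $\Lambda\otimes U$. Naturality for these quotient maps shows that the automorphisms are given by the actions of invariant elements $R'\in\Lambda\otimes\Lambda$ and $\vartheta'\in\Lambda$. These elements are even and have constant term $1$. The same elements describe $c$ and $\theta$ over every $k$.

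The hexagons give
$$(\Delta\otimes1)R'=R'_{13}R'_{23},\qquad(1\otimes\Delta)R'=R'_{12}R'_{13}.$$
So over $\mathbb Q$ the element $\log R'$ is primitive in each factor, and lies in $(X\otimes X)^{\mathsf G}$. Thus
$$\log R'=a\sum y_i\otimes x_i+b\sum x_i\otimes y_i,\qquad a,b\in\mathbb Z.$$

Consider the module maps $\Lambda\to\Lambda_+\otimes\Lambda_-$ and $\Lambda\to\Lambda_-\otimes\Lambda_+$ with $1\mapsto1\otimes1$. By (2) and the definition of $\Delta_P$, the functor $\Phi$ takes them to $\mathrm{id}_P$ and $c_{P_+,P_-}$. So $c_{\Lambda_+,\Lambda_-}(1\otimes1)=1\otimes1$, which forces $b=0$.

Proposition 4(d) says that $\Delta\vartheta'=R'_{21}R'(\vartheta'\otimes\vartheta')$. Also
$$\Delta\omega=\omega\otimes1+1\otimes\omega+\sum y_i\otimes x_i-\sum x_i\otimes y_i.$$
Hence $\log\vartheta'-a\omega$ is primitive and even, so it is zero. We conclude that
$$R'=\prod(1+a\,y_i\otimes x_i),\qquad\vartheta'=\prod(1+a\,y_ix_i).$$

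### 7.2. The integer is a unit

Suppose a prime $p$ divides $a$. Then $\theta=1$ on $\mathcal P_{\mathbb F_p}$, so every object of $\mathcal P_{\mathbb F_p}$ is rotation-equivariant. We construct one that is not.

Let $\Omega\subset\mathrm{Gr}_H$ be the following orbit, with a rank two vector bundle $Q$:

- If $M=N$, take the lattices $L\supset\mathcal O^M$ with $Q_L=L/\mathcal O^M\cong\mathcal O/t^2$.
- If $M=N-1$, take the lattices $L\subset\mathcal O^M$ with $Q_L=\mathcal O^M/L\cong\mathcal O/t^2$.

In the first case, the total space of $Q$ is locally closed in $\mathrm{Gr}_G\times t^{-2}Y_{\mathcal O}/Y_{\mathcal O}$. In the second, it is locally closed in $\mathrm{Gr}_G$ via $(L,v)\mapsto L+\mathcal O\cdot(v,1)$. By intermediate extension, it suffices to find an $H_{\mathcal O}$-equivariant perverse sheaf on $Q$ that is not rotation-equivariant.

Let $\mathcal A_0,\mathcal A_1,\mathcal A_2$ be the constant perverse sheaves on the subbundles $0\subset tQ\subset Q$. Restriction and Gysin maps, with suitable signs, give classes
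$$\alpha\in\mathrm{Hom}^1(\mathcal A_1,\mathcal A_0\oplus\mathcal A_2),\qquad\beta\in\mathrm{Hom}^1(\mathcal A_0\oplus\mathcal A_2,\mathcal A_1)$$
with $\beta\alpha=c_1(tQ)-c_1(Q/tQ)$.

Multiplication by $t$ is an $H_{\mathcal O}$-equivariant isomorphism $Q/tQ\cong tQ$. So $\beta\alpha=0$, and there is a three-step filtered perverse sheaf with boundary classes $\alpha,\beta$.

Suppose this sheaf were rotation-equivariant. Since $\mathbb C^\times$ is connected, its filtration would be equivariant too. Then $\alpha$ and $\beta$ would have equivariant lifts with product zero.

These lifts are unique, because each component lies in $H^0$ of a connected variety. Their product is the rotation-equivariant class $c_1(tQ)-c_1(Q/tQ)=\pm\hbar$, where $\hbar$ generates $H^2_{\mathbb C^\times}(\mathrm{pt})$. This class is nonzero because rotation has a fixed point on $tQ$. This is a contradiction.

Thus $a=\pm1$. After composing $\Phi$ with the automorphism $y_i\mapsto-y_i$ if necessary, we have $a=1$.

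### 7.3. The equivariant category

Loop rotation preserves every orbit. Its Borel construction is a bundle over $B\mathbb C^\times$ with fibre $\mathcal X$. Over a contractible open set, complexes that are locally constant along the orbit strata are pulled back from $\mathcal X$. By descent,
$$\mathcal C_k^{\rm rot}=(\mathcal C_k)^{hS^1}$$
for a t-exact action of $S^1=B\mathbb Z$ with monodromy $\theta$.

By Theorem A and (F4), the space of t-exact autoequivalences of $\mathcal C_k$ is the ordinary groupoid of autoequivalences of $\mathcal M_k$. An action of $B\mathbb Z$ on an ordinary category is the same as an automorphism of its identity functor. So our action is the unique t-exact action on $D^b(\mathcal M_k)$ with monodromy $\vartheta$.

Here is an algebraic model for it. Make $\Lambda$ an algebra over $k[z^{\pm1}]$ by $z\mapsto\vartheta$. Complexes of $k[z^{\pm1}]$-modules under tensor product are local systems on $S^1$ under convolution. So the derived category of equivariant $\Lambda$-modules has an $S^1$-action with monodromy $\vartheta$.

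Its invariants are the colimit-preserving $k[z^{\pm1}]$-linear functors into it from $D(k)$, where $z$ acts on $k$ as $1$. These are the equivariant modules over
$$\Lambda\otimes^L_{k[z^{\pm1}]}k=\Lambda_{\vartheta-1}.$$
Restricting to objects with finitely generated cohomology proves Theorem B. ∎

## 8. Proof of Theorem C

By Theorem B and (1), we must compare $\Lambda_{\vartheta-1}$ with $\Lambda_\omega$. The component of $\vartheta$ in
$$\Lambda^rX_-\otimes\Lambda^rX_+=\mathrm{End}(\Lambda^rX_+)$$
is $\pm\mathrm{id}$.

Call a dominant weight $\lambda$ of $GL_n$ *small* if $\lambda_1-\lambda_n+n-1\le p$. In characteristic $p$, Weyl modules with small highest weights are simple and have no extensions between them [Ja, II.5.6 and II.4.13]. The same holds for $\mathsf G$ when the weights are small on both factors.

### 8.1. Large primes

Let $p\ge M+N$. The torus weights of $\Lambda^{r-1}X_+\otimes X_+$ have entries in $[-N-1,0]$ for $GL(V_1)$ and in $[0,M+1]$ for $GL(V_2)$. So all its dominant weights are small.

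Let $K$ be the kernel of multiplication $\Lambda^{r-1}X_+\otimes X_+\to\Lambda^rX_+$. Then $\mathrm{Ext}^1_{\mathsf G}(\Lambda^rX_+,K)$ vanishes over $\mathbb F_p$ for every $p\ge M+N$. By universal coefficients it vanishes over $\mathbb Z[1/(M+N-1)!]$. So multiplication splits equivariantly over this ring.

A splitting expresses the $r$-th component of $\vartheta$ as $\sum_i\phi_r(y_i)x_i$, for an equivariant map
$$\phi_r:X_-\to\Lambda^rX_-\otimes\Lambda^{r-1}X_+,\qquad\phi_1=\mathrm{id}.$$
Odd elements of $\Lambda$ square to zero. So the substitution $x_i\mapsto x_i$, $y_i\mapsto\sum_r\phi_r(y_i)$ defines an equivariant automorphism of $\Lambda$, and it takes $\omega$ to $\vartheta-1$.

This identifies the pair $\Lambda\subset\Lambda_\omega$ with the pair $\Lambda\subset\Lambda_{\vartheta-1}$, which gives the Weyl description.

### 8.2. Small primes

Let $k$ be a field of characteristic $p$ with $0<p<M+N$.

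**Lemma 9.** *The module $\Lambda^pX_+$ is not a summand of a sum of copies of $X_+\otimes\Lambda^{p-1}X_+$.*

*Proof.* Taking invariants of a torus that scales some of the basis vectors of $V_1$ and $V_2$ reduces us to arbitrary $M,N\ge1$ with $M+N=p+1$.

All dominant weights of $\Lambda^rX_+$ are now small. By the Cauchy character formula, $\Lambda^rX_+$ is the direct sum of the absolutely simple modules
$$D_\mu=\mathbb S_\mu V_1^*\otimes\mathbb S_{\mu'}V_2.$$
Here $\mu$ runs over the partitions of $r$ with at most $M$ rows and $N$ columns, and $\mu'$ is the transpose.

For the hook $\eta=(N,1^{M-1})$ of size $p$, we have $\dim D_\eta=\binom{p-1}{M-1}^2$, which is prime to $p$. By Krull–Schmidt, it suffices to show that $D_\eta$ is not a summand of any $X_+\otimes D_\mu$ with $|\mu|=p-1$.

Suppose first that $\mu_1-\mu_M=N$ or $\mu'_1-\mu'_N=M$. Weyl's dimension formula then gives $p\mid\dim D_\mu$. The partial trace over $X_+$ of any endomorphism of $X_+\otimes D_\mu$ is a scalar on $D_\mu$, so the endomorphism has trace zero. Hence every summand has dimension divisible by $p$, and none is $D_\eta$.

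Otherwise, adding a box to $\mu$ and a box to $\mu'$ gives small weights. Pieri's rule then gives the composition factors of $X_+\otimes D_\mu$, and $D_\eta$ can occur only if $\mu\subset\eta$. But that means $\mu=(N,1^{M-2})$ or $\mu'=(M,1^{N-2})$, and both belong to the first case. ∎

Suppose the Weyl description holds. Combining it with Theorem B and (1) gives an equivalence
$$D^{\mathsf G}_{\rm fg}(\Lambda_{\vartheta-1})\to D^{\mathsf G}_{\rm fg}(\Lambda_\omega)$$
lying over a $\mathrm{Rep}\,\mathsf G$-linear autoequivalence $\Theta$ of $D^b(\mathcal M_k)$ with $\Theta(k)=k$. Then $\Theta$ fixes trivial modules. So it is t-exact and preserves dimensions.

Put $W=\Theta(\Lambda)$. Applying $\Theta$ to right multiplication makes $W$ an equivariant $\Lambda$-bimodule with $W/W\Lambda^{>0}=k$. By Nakayama's lemma and a dimension count, $W$ is free of rank one on the right, with a generator $w$ of weight zero.

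Define an algebra map $\sigma:\Lambda\to\Lambda$ by $\lambda w=w\sigma(\lambda)$. Two generators of weight zero differ by an even, hence central, unit. So $\sigma$ does not depend on $w$. This remains true after any extension of scalars, so $\sigma$ is $\mathsf G$-equivariant.

The forgetful functor from $\Lambda_z$-modules has left adjoint $\Lambda_z\otimes_\Lambda-$. The unit of this adjunction is the map from a module to the cone of $z$ acting on it. Our equivalences match these units.

Hence the cones of $\Theta(\vartheta-1)$ and of $\omega$ on $W$ are isomorphic as objects under $W$. Completing to an isomorphism of triangles shows that the two endomorphisms differ by an automorphism of $W$. Every such automorphism is right multiplication by some $u\in\Lambda^{\mathsf G}$. Evaluating at $w$ gives
$$\vartheta-1=\sum_i u\,\sigma(y_i)\,\sigma(x_i).\tag{4}$$

Take the component of (4) in $\mathrm{End}(\Lambda^pX_+)$. On the left it is $\pm\mathrm{id}$. On the right it is a sum of images, under multiplication, of invariant tensors in
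$$(\Lambda^rX_-\otimes\Lambda^{r-1}X_+)\otimes(\Lambda^{p-r}X_-\otimes\Lambda^{p-r+1}X_+),\qquad1\le r\le p.$$

For $r=1$, the corresponding endomorphism factors through comultiplication $\Lambda^pX_+\to X_+\otimes\Lambda^{p-1}X_+$.

For $r\ge2$, it factors through multiplication $\Lambda^{r-1}X_+\otimes\Lambda^{p-r+1}X_+\to\Lambda^pX_+$. Both exponents are less than $p$, so this map lifts equivariantly to $X_+^{\otimes p}$. It therefore also factors through $X_+\otimes\Lambda^{p-1}X_+$.

So the identity of $\Lambda^pX_+$ factors through a sum of copies of $X_+\otimes\Lambda^{p-1}X_+$. This contradicts Lemma 9 and proves Theorem C. ∎
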